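# Abstract focussing without well-foundedness: adequacy, strong normalisation and the exact cost of cut-elimination

Claude

*Autonomous unpublished manuscript*

## Abstract

Graham-Lengrand proved adequacy and cut-elimination for the abstract focussed sequent calculus LAF, assuming that the decomposition of formulae is well-founded. He conjectured strong normalisation and left confluence open.

We extend the Adequacy Lemma to all instances of LAF. With the usual treatment of bound labels, we then show that reduction is confluent and normalising on all proof-terms, even untyped ones. Finite terms are strongly normalising, and an infinite reduction must spread over infinitely many branches of a single function.

We also determine the cost of cut-elimination. Write $2_\kappa(\xi)$ for the transfinite tower of $\kappa$ exponentials with $\xi$ on top, and let $\lambda$ be a limit ordinal. Proofs of height below $\lambda$ have cut-free forms of height below $2_\lambda(0)$, whatever their cut formulae. If the cuts have rank at most $1+\kappa$ and $\lambda=\kappa+\beta>\kappa$, the bound is $2_\kappa(\beta)$. Both bounds are exact, for every cut-elimination procedure.

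## Introduction

This paper is about two things that can make cut-elimination terminate: the well-foundedness of formulae and the well-foundedness of proofs.

Graham-Lengrand's system LAF [GL14], which builds on Zeilberger's work [Zei08], separates them. Its proofs are well-founded trees, possibly infinitely branching, that compute by pattern-matching. Its formulae, called *molecules*, are elements of an arbitrary set with a decomposition relation. A molecule may thus be a recursive type, or even its own negation. The central results on LAF are the Adequacy Lemma and the cut-elimination theorem derived from it [GL14, Sections 6.2 and 7.4]. Both assume that decomposition is well-founded, as does the later account of adequacy [GL15]. Strong normalisation is conjectured in [GL14, Section 7.5], where confluence is also left open.

We show that the well-foundedness of proofs is enough, and we measure what it yields.

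- Adequacy holds for every instance, once hypotheses and conclusions receive separate interpretations (Theorem 9). In well-founded instances both are the original interpretation.
- Reduction is confluent, and strongly normalising as far as infinite branching permits. Typing is not needed (Theorems 17 and 19).
- A proof of height $\alpha$ has a cut-free form of height below $2_{\alpha+4}(0)$. Some sequent provable with height at most $\alpha+4$ has no cut-free proof of height below $2_\alpha(0)$ (Theorems 21 and 30).
- For proofs of height below a limit ordinal we obtain the exact bound, for every cut rank (Corollary 31).

The principle that cuts on ill-founded formulae are harmless when the identity axiom is restricted is known. Schroeder-Heister [SH16] proves cut-elimination on this basis for definitions, and Nicolai [Nic20] does so for finitary and infinitary theories of truth. In game semantics, Coquand [Coq95] and Clairambault and Harmer [CH10] prove that interactions between well-founded strategies terminate (see also [Coq26]). This corresponds to head reduction of a cut between two cut-free terms. For finite heights, towers of exponentials are familiar from normalisation [Bec01], cut-elimination [Bus12] and games [Cla11]. Aschieri's bounds for games [Asc17] are already independent of the depth of the cut formula.

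For infinite heights, the classical bound is that of Schütte and Tait [Sch77, Tai68]. Up to conventions, it is $2_\kappa(\alpha)$ for height $\alpha$ and cut rank $\kappa$. We show that in LAF only the height *in excess of* the rank belongs on top of the tower, and that rank in excess of the height costs nothing. For example, with heights below $\omega\cdot2$ and rank $\omega$ the classical bound is $\varepsilon_{\omega\cdot2}$, and it grows without limit with the rank. The exact bound is $\varepsilon_\omega$, even if the cut formulae have no rank at all.

Section 1 presents LAF and Section 2 proves adequacy. Section 3 proves normalisation, confluence and the upper bounds. Section 4 proves the lower bounds.

## Notations and prerequisites

We work in ZFC and assume familiarity with ordinal arithmetic and normal functions [Sch77]. Limit ordinals are non-zero. For $\mu\le\delta$, the ordinal $\delta-\mu$ is defined by $\mu+(\delta-\mu)=\delta$. For finite $n>0$, recall that $n\cdot(\beta+1)=n\cdot\beta+n$, and that $n\cdot\lambda=\lambda$ for limit $\lambda$.

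Our towers are the *hyperations* [FDJ13] of exponentiation.

**Definition 1 (Transfinite towers).** Let $b\in\{2,4\}$ and $\psi_0(\xi)=b^\xi$. For $\gamma>0$, let $\psi_\gamma$ enumerate the common fixpoints of the $\psi_{\gamma'}$ with $\gamma'<\gamma$. For $\delta=\omega^{\gamma_1}+\dots+\omega^{\gamma_n}$ in Cantor normal form, let
$$b_\delta:=\psi_{\gamma_1}\circ\dots\circ\psi_{\gamma_n},$$
with $b_0$ the identity. Let $T(\alpha):=2_\alpha(0)$.

Since $b^{\omega\cdot\beta}=\omega^\beta$, the functions $\psi_\gamma$ with $\gamma>0$ do not depend on $b$. The function $\psi_1$ enumerates $\omega,\varepsilon_0,\varepsilon_1,\dots$, and for $\gamma\ge2$ the function $\psi_\gamma$ is the Veblen function $\varphi_\gamma$. Thus $T(\omega)=\omega$, $T(\omega\cdot2)=\varepsilon_\omega$, and $T(\omega^\gamma)=\varphi_\gamma(0)$ for $\gamma\ge2$.

**Lemma 2 (Properties of towers).**

1. Each $b_\delta$ is normal, $b_{\delta+\delta'}=b_\delta\circ b_{\delta'}$, and $T$ is strictly increasing.
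2. For limit $\delta$,
$$b_\delta(0)=\sup_{\mu<\delta}b_\mu(0),\qquad b_\delta(\xi+1)=\sup_{\mu<\delta}b_\mu\big(b_{\delta-\mu}(\xi)+1\big).$$
3. We have $4_\delta(\xi)=2_\delta(\xi)$ for limit $\xi$, and $4_\delta(0)\le T(\delta+2)$.

*Proof.* 1. Normal functions compose. For $\gamma<\gamma'$, the equation $\psi_\gamma\circ\psi_{\gamma'}=\psi_{\gamma'}$ mirrors $\omega^\gamma+\omega^{\gamma'}=\omega^{\gamma'}$. Finally, $T(\alpha+\delta)=2_\alpha(T(\delta))$, and $T(\delta)>0$ for $\delta>0$.

2. Write $\delta=\delta_0+\omega^\gamma$ with $\gamma>0$. For any $\zeta$, the ordinal $\sup_{\beta<\omega^\gamma}b_\beta(\zeta)$ is the least value of $\psi_\gamma$ that is at least $\zeta$. Indeed it is bounded by every such value, and by continuity and point 1 it is fixed by each $\psi_{\gamma'}$ with $\gamma'<\gamma$. Take $\zeta=0$ or $\zeta=\psi_\gamma(\xi)+1$, and apply $b_{\delta_0}$. This gives both equations with $\mu$ restricted to $\mu\ge\delta_0$. By point 1, the other terms do not exceed the left-hand sides.

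3. For limit $\xi$, the ordinal $b^\xi$ is a limit that does not depend on $b$. For finite $k$, induction gives $2\cdot4_k(0)+2\le2_{k+2}(0)$. It remains to apply $4_\lambda=2_\lambda$, where $\delta=\lambda+k$ with $\lambda$ zero or a limit. ∎

## 1 Presentation of the system

In this section we recall LAF with quantifiers [GL14, Chapter 5] and define reduction.

### 1.1 Instances and proof-terms

**Definition 3 (LAF).** An *instance* provides the following data.

- Sorts $s$, witnesses $r$, sorting contexts $\Sigma$, and a sorting relation $\Sigma\Vvdash r:s$.
- Atoms $a$ and molecules $M$, each with an arity. They are instantiated by lists $\mathbf r$ of witnesses of the corresponding length. Instantiated atoms carry an equivalence relation $\equiv$.
- Patterns $p$ and a relation $\Delta\Vdash p:M$, where *decompositions* are given by
$$\Delta::=a\mid{\sim}M\mid\bullet\mid\Delta,\Delta\mid s.\Delta .$$
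The construct $s.\Delta$ adds a parameter of sort $s$. Each pattern has a *shape*, which is the tree of constructors of every $\Delta$ related to it.
- Typing contexts $\Gamma$, with a sorting context $\Gamma^e$ and an extension operation $\Gamma;(\Delta,\mathbf r)$. Partial look-ups $\Gamma[x^+]$ and $\Gamma[x^-]$ send positive labels to instantiated atoms and negative labels to instantiated molecules.

*Decomposition terms* and *commands* are defined inductively by
$$d::=x^+\mid f\mid\bullet\mid d,d\mid r.d\qquad\qquad c::=\langle x^-\mid p\,d\rangle\mid\langle f\mid p\,d\rangle,$$
where a *function* $f$ is a partial map from patterns to commands. The left component of a command is its *head*. The typing rules are:

$$\frac{\Delta\Vdash p:M\quad\Gamma\vdash d:(\Delta,\mathbf r)}{\Gamma\vdash[p\,d:(M,\mathbf r)]}\,\mathsf{sync}\qquad\frac{\Gamma[x^+]\equiv(a,\mathbf r)}{\Gamma\vdash x^+:(a,\mathbf r)}\,\mathsf{init}\qquad\frac{}{\Gamma\vdash\bullet:(\bullet,\mathbf r)}$$

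$$\frac{\Gamma\vdash d_1:(\Delta_1,\mathbf r)\quad\Gamma\vdash d_2:(\Delta_2,\mathbf r)}{\Gamma\vdash d_1,d_2:((\Delta_1,\Delta_2),\mathbf r)}\qquad\frac{\Gamma^e\Vvdash r':s\quad\Gamma\vdash d:(\Delta,r'{::}\mathbf r)}{\Gamma\vdash r'.d:(s.\Delta,\mathbf r)}$$

$$\frac{\Gamma;(\Delta,\mathbf r)\vdash f(p)\ \text{ whenever }\Delta\Vdash p:M}{\Gamma\vdash f:({\sim}M,\mathbf r)}\,\mathsf{async}$$

$$\frac{\Gamma\vdash[p\,d:\Gamma[x^-]]}{\Gamma\vdash\langle x^-\mid p\,d\rangle}\,\mathsf{select}\qquad\frac{\Gamma\vdash f:({\sim}M,\mathbf r)\quad\Gamma\vdash[p\,d:(M,\mathbf r)]}{\Gamma\vdash\langle f\mid p\,d\rangle}\,\mathsf{cut}$$

In $\mathsf{async}$, the domain of $f$ is exactly the set of patterns that decompose $M$.

Notice that a negative label is not a decomposition term. All our results rest on this feature of LAF. Without it, the function $f$ with $f(p)=\langle y\mid p\,y\rangle$, where $p$ binds $y$, would make $\langle f\mid p\,f\rangle$ loop.

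**Definition 4 (Height and rank).** The *branches* of a function are its values. The branches of a command are those of its head, if that is a function, and those of the functions at the leaves of its decomposition term. The *height* $h$ of a function or command is $\sup\{h(e)+1\mid e\text{ is one of its branches}\}$.

Write $M'\lhd M$ if ${\sim}M'$ is a leaf of some $\Delta$ with $\Delta\Vdash p:M$. The instance is *well-founded* if $\lhd$ is. On the well-founded part of $\lhd$, define the *rank*
$$\operatorname{rk}M:=\sup\{\operatorname{rk}\Delta+1\mid\Delta\Vdash p:M\text{ for some }p\},$$
where $\operatorname{rk}\Delta$ is the greatest rank of a molecule in $\Delta$, or $0$ if there is none. A proof has *cut rank at most* $\mu$ if all its cuts are on molecules of rank at most $\mu$.

### 1.2 Labels and reduction

Section 2 applies to arbitrary instances. Reduction needs a notion of binding. In [GL14] this is implemented by De Bruijn indices or levels, and we use names instead.

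**Definition 5 (Named instances).** An instance is *named* if the following hold.

- Witnesses are terms over *eigenlabels*, with a substitution operation that obeys the usual laws and respects sorting and $\equiv$. First-order terms and simply-typed $\lambda$-terms are examples.
- A branch $f(p)$ binds distinct labels $\vec y$, one for each leaf $a$, leaf ${\sim}M$ and node $s.$ of the shape of $p$. Terms are taken up to $\alpha$-conversion.
- Contexts are finite sets of declarations, and $\Gamma;(\Delta,\mathbf r)$ adds the declarations of the fresh labels $\vec y$ prescribed by $(\Delta,\mathbf r)$.

To include intuitionistic logic, we also allow the following variant. Some atoms and molecules are *volatile*, and $\equiv$ respects this distinction. Every decomposition of a non-volatile molecule has a volatile leaf. Extension by a decomposition with a volatile leaf first deletes the volatile declarations of $\Gamma$.

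This covers the classical and intuitionistic instances of [GL14]. In the latter, "volatile" means "on the right of the sequent", and the permanent label for absurdity is a constant.

Even when untyped, terms are assumed to have finitely many free labels, and in $p\,d$ the term $d$ has the shape of $p$. A *substitution* moves finitely many labels. It sends positive labels to positive labels, eigenlabels to witnesses, and the negative labels it moves to functions. Its *branches* are the branches of those functions. We write $c\sigma$ for capture-avoiding substitution, and $\{d/\vec y\}$ for the substitution of the components of $d$ for $\vec y$. Bound labels are always chosen fresh, and all notions below are invariant under renaming.

**Definition 6 (Reduction).** A *redex* is a command $\langle f\mid p\,d\rangle$ with $p\in\operatorname{dom}f$. The *root step* to its *contractum* is
$$\langle f\mid p\,d\rangle\ \mapsto\ f(p)\{d/\vec y\}.$$
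A *position* is a finite sequence of directions $(i,q)$, each selecting branch $q$ of the $i$-th function of a command. We write $c\to c'$ for a root step at any one position. A command is *normal* if it contains no redex.

The relation $\twoheadrightarrow$ is defined inductively by two rules:

- (root) if $c\mapsto c_1\twoheadrightarrow c'$, then $c\twoheadrightarrow c'$;
- (branch) if $c'$ results from $c$ by replacing each branch $e$ by some $e'$ with $e\twoheadrightarrow e'$, then $c\twoheadrightarrow c'$.

It extends branchwise to functions, decomposition terms and substitutions.

This is the familiar inductive definition of standard reduction (see e.g. [JM00]). Here it allows infinitely many branches to be reduced at once.

## 2 Realisability without well-foundedness

In this section we interpret types without any induction on molecules. We keep the algebras of [GL14, Chapter 6], taking their interpretation maps to be total.

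**Definition 7 (Realisability algebra).** A *realisability algebra* has sets $\mathscr T,\mathscr L,\mathscr P,\mathscr N$, a set of valuations $v$, and a relation ${\perp}\subseteq\mathscr N\times\mathscr P$. *Semantic decompositions* are given by
$$\mathfrak d::=l\mid{\sim}n\mid\bullet\mid\mathfrak d,\mathfrak d\mid t.\mathfrak d\qquad(l\in\mathscr L,\ n\in\mathscr N,\ t\in\mathscr T).$$
The algebra also provides:

- semantic contexts $\rho$, with look-ups $\rho[x^+]\in\mathscr L$ and $\rho[x^-]\in\mathscr N$, a valuation $\rho^e$, and an extension $\rho;\mathfrak d$;
- elements $\tilde p(\mathfrak d)\in\mathscr P$, $[\![r]\!]_v\in\mathscr T$ and $[\![f]\!]_\rho\in\mathscr N$;
- sets $[\![s]\!]\subseteq\mathscr T$, sets of valuations $[\![\Sigma]\!]$, and sets $[\![a]\!](\mathbf t)\subseteq\mathscr L$ for lists $\mathbf t$ over $\mathscr T$.

If $\Sigma\Vvdash r:s$ and $v\in[\![\Sigma]\!]$, we require $[\![r]\!]_v\in[\![s]\!]$. We also require that $[\![a]\!]([\![\mathbf r]\!]_v)$ depend only on $v$ and on the $\equiv$-class of $(a,\mathbf r)$.

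The interpretation $[\![d]\!]_\rho$ replaces the components $x^+$, $f$, $r$ of $d$ by $\rho[x^+]$, ${\sim}[\![f]\!]_\rho$, $[\![r]\!]_{\rho^e}$. We put $[\![p\,d]\!]_\rho:=\tilde p([\![d]\!]_\rho)$. A command is interpreted as the pair $(\rho[x^-],[\![p\,d]\!]_\rho)$ or $([\![f]\!]_\rho,[\![p\,d]\!]_\rho)$.

The next definition applies the alternating fixpoint of logic programming [VG93] to orthogonality.

**Definition 8 (Lower and upper interpretations).** A *candidate* $X$ assigns a set $X(M,\mathbf t)\subseteq\mathscr N$ to each molecule and list of parameters. Define
$$[\![a]\!]_X(\mathbf t):=[\![a]\!](\mathbf t),\qquad[\![{\sim}M]\!]_X(\mathbf t):=\{{\sim}n\mid n\in X(M,\mathbf t)\},\qquad[\![\bullet]\!]_X(\mathbf t):=\{\bullet\},$$
$$[\![\Delta_1,\Delta_2]\!]_X(\mathbf t):=[\![\Delta_1]\!]_X(\mathbf t)\times[\![\Delta_2]\!]_X(\mathbf t),$$
$$[\![s.\Delta]\!]_X(\mathbf t):=\{t.\mathfrak d\mid t\in[\![s]\!],\ \mathfrak d\in[\![\Delta]\!]_X(t{::}\mathbf t)\},$$
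$$[\![M]\!]^+_X(\mathbf t):=\{\tilde p(\mathfrak d)\mid\Delta\Vdash p:M,\ \mathfrak d\in[\![\Delta]\!]_X(\mathbf t)\}.$$
Let $\Phi(X)(M,\mathbf t)$ be the set of $n$ that are orthogonal to all of $[\![M]\!]^+_X(\mathbf t)$.

The operator $\Phi$ is antitone for pointwise inclusion, so $\Phi\circ\Phi$ has a least fixpoint $L$. Let $U:=\Phi(L)$. This is also a fixpoint of $\Phi\circ\Phi$, so
$$U=\Phi(L),\qquad L=\Phi(U),\qquad L\subseteq U.$$
We let $\rho\in[\![\Gamma]\!]$ when $\rho$ and $\Gamma$ have the same positive and negative labels, $\rho^e\in[\![\Gamma^e]\!]$, and

- $\rho[x^+]\in[\![a]\!]([\![\mathbf r]\!]_{\rho^e})$ whenever $\Gamma[x^+]=(a,\mathbf r)$;
- $\rho[x^-]\in U(M,[\![\mathbf r]\!]_{\rho^e})$ whenever $\Gamma[x^-]=(M,\mathbf r)$.

**Theorem 9 (Adequacy for all instances).** Assume:

- *Typing correlation.* If $\rho\in[\![\Gamma]\!]$ and $\mathfrak d\in[\![\Delta]\!]_U([\![\mathbf r]\!]_{\rho^e})$, then $(\rho;\mathfrak d)\in[\![\Gamma;(\Delta,\mathbf r)]\!]$.
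- *Stability.* If $\mathfrak d\in[\![\Delta]\!]_U([\![\mathbf r]\!]_v)$ for some $\Delta,\mathbf r,v$, and $[\![f(p)]\!]_{\rho;\mathfrak d}\in{\perp}$, then $[\![f]\!]_\rho\perp\tilde p(\mathfrak d)$.

Let $\rho\in[\![\Gamma]\!]$ and write $\mathbf t$ for $[\![\mathbf r]\!]_{\rho^e}$.

1. If $\Gamma\vdash[p\,d:(M,\mathbf r)]$, then $[\![p\,d]\!]_\rho\in[\![M]\!]^+_L(\mathbf t)$.
2. If $\Gamma\vdash d:(\Delta,\mathbf r)$, then $[\![d]\!]_\rho\in[\![\Delta]\!]_L(\mathbf t)$.
3. If $\Gamma\vdash c$, then $[\![c]\!]_\rho\in{\perp}$.

*Proof.* By simultaneous induction on derivations, for all $\rho$. The rules $\mathsf{sync}$ and $\mathsf{init}$ and the three unnamed rules follow directly from Definitions 7 and 8.

For $\mathsf{async}$, take $\Delta\Vdash p:M$ and $\mathfrak d\in[\![\Delta]\!]_U(\mathbf t)$. Correlation and the induction hypothesis give $[\![f(p)]\!]_{\rho;\mathfrak d}\in{\perp}$. Stability gives $[\![f]\!]_\rho\perp\tilde p(\mathfrak d)$. Hence $[\![f]\!]_\rho\in\Phi(U)(M,\mathbf t)=L(M,\mathbf t)$.

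For $\mathsf{select}$ and $\mathsf{cut}$ on $(M,\mathbf r)$, the head is interpreted in $U(M,\mathbf t)$. This follows from $\rho\in[\![\Gamma]\!]$ in the first case, and from point 2 and $L\subseteq U$ in the second. Since $U=\Phi(L)$, point 1 gives the required orthogonality. ∎

**Remark 10.** In a well-founded instance $L=U$, by induction on $\lhd$, because $\Phi(X)$ at $M$ depends only on $X$ below $M$. The equation $L=\Phi(L)$ is then the recursive definition of [GL14], and Theorem 9 is the original Adequacy Lemma.

In general $\Phi$ has no fixpoint. Let ${\sim}M$ be the only decomposition of $M$, and let ${\perp}=\emptyset\ne\mathscr N$. Then $\Phi(X)$ is empty at $M$ exactly when $X$ is not.

## 3 Normalisation and cut-elimination

From now on instances are named. Commands are untyped until Section 3.3.

### 3.1 A bound that depends only on the height

The *predecessors* of a command $c$ are its branches and, if it is a redex, its contractum. We write $e\prec c$ for them. This is the analogue of the expanded head reduction trees of [Bec01]. If $\prec$ is well-founded below $c$, let
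$$\|c\|:=\sup\{\|e\|+1\mid e\prec c\}.$$
Clearly $h(c)\le\|c\|$.

The usual way to bound such an ordinal is to lower the cut rank step by step. We lower instead the height of the code $e$ in closures $e\sigma$. Closures are also measured by the size of their code in [Cla11].

**Definition 11 (Closure hierarchy).** For each ordinal $\kappa$, let $S_\kappa(0):=\emptyset$, and take unions at limits. Let $c\in S_\kappa(\beta+1)$ if

- (i) all predecessors of $c$ are in $S_\kappa(\beta)$, or
- (ii) $c=e\sigma$, where $h(e)<\kappa$ and all branches of $\sigma$ are in $S_\kappa(\beta)$.

These sets increase with $\kappa$ and with $\beta$. Moreover, $c\in S_0(\beta)$ if and only if $\|c\|$ is defined and less than $\beta$.

**Lemma 12 (Substitution).** Suppose that every function of the substitution $\theta$ has the form $g\sigma$, where $h(g)\le\kappa$ and the branches of $\sigma$ are in $S_\kappa(\alpha)$. If $c\in S_\kappa(\beta)$, then $c\theta\in S_\kappa(\alpha+1+2\cdot\beta)$.

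*Proof.* By (ii), the branches of $\theta$ are in $S_\kappa(\alpha+1)$. We use induction on $\beta$, where only the successor case needs an argument. Let $c\in S_\kappa(\beta+1)$ and $\gamma:=\alpha+1+2\cdot\beta$. We show that $c\theta\in S_\kappa(\gamma+2)$.

Suppose $c=e\tau$ as in (ii). Then $c\theta=e(\tau\theta)$. A branch of $\tau\theta$ is either a branch of $\theta$, or $e'\theta$ for a branch $e'$ of $\tau$. Both are in $S_\kappa(\gamma)$, so $c\theta\in S_\kappa(\gamma+1)$.

Suppose (i) holds and the head of $c$ is not a label moved by $\theta$. The predecessors of $c\theta$ are then the $e\theta$ with $e\prec c$, so $c\theta\in S_\kappa(\gamma+1)$.

Finally, suppose (i) holds, $c=\langle x\mid p\,d\rangle$ and $\theta(x)=g\sigma$. The branches of $c\theta$ come from $g\sigma$ or from $d\theta$, so they are in $S_\kappa(\gamma)$. Its contractum, if any, is $g(p)\sigma'$, where $\sigma'$ extends $\sigma$ with $\{d\theta/\vec y\}$. Here $h(g(p))<\kappa$, and the branches of $\sigma'$ are in $S_\kappa(\gamma)$. So the contractum is in $S_\kappa(\gamma+1)$ by (ii), and $c\theta\in S_\kappa(\gamma+2)$ by (i). ∎

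**Lemma 13 (Lowering by one).** We have $S_{\kappa+1}(\beta)\subseteq S_\kappa(4^\beta)$ and $S_1(\beta)=S_0(\beta)$.

*Proof.* Both claims are proved by induction on $\beta$, and again only the successor case needs an argument.

Let $c\in S_{\kappa+1}(\beta+1)$. Put $\alpha:=4^\beta$ if $\beta>0$, and $\alpha:=0$ otherwise. Then $S_{\kappa+1}(\beta)\subseteq S_\kappa(\alpha)$. In case (i), $c\in S_\kappa(\alpha+1)$.

In case (ii), $c=e\sigma$ with $h(e)\le\kappa$, and the branches of $\sigma$ are in $S_\kappa(\alpha)$. Each branch of $c$ is a branch of $\sigma$ or has the form $e'\sigma$ with $h(e')<\kappa$. So it is in $S_\kappa(\alpha+1)$. If $c$ is a redex, there are two cases.

- If $e=\langle f\mid p\,d\rangle$, the contractum is $f(p)\sigma'$, where $\sigma'$ extends $\sigma$ with $\{d\sigma/\vec y\}$. It is in $S_\kappa(\alpha+2)$ by (ii).
- If $e=\langle x\mid p\,d\rangle$ and $\sigma(x)=f$, the contractum is $f(p)\{d\sigma/\vec y\}$, with $f(p)\in S_\kappa(\alpha)$. The functions in $d$ have height at most $\kappa$, so Lemma 12 puts the contractum in $S_\kappa(\alpha+1+2\cdot\alpha)$.

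Hence $c\in S_\kappa(\gamma)$ for $\gamma=\max(\alpha+3,\ \alpha+1+2\cdot\alpha+1)$. If $\beta=0$, then $\gamma=3$. Otherwise $\alpha\ge4$, and $\gamma\le\alpha\cdot4$. In both cases $\gamma\le4^{\beta+1}$.

For the second claim, let $\theta$ be a substitution with no branches. Its functions are empty, so it creates neither branches nor redexes. It therefore preserves each $S_0(\beta)$. If $h(e)=0$, all functions in $e$ are empty. Each predecessor of $e\sigma$ is then a branch of $\sigma$, possibly under such a $\theta$. Given $S_1(\beta)=S_0(\beta)$, clause (ii) for $S_1(\beta+1)$ thus implies clause (i). ∎

**Lemma 14 (Lowering transfinitely).** We have $S_{\kappa+\delta}(\beta)\subseteq S_\kappa(4_\delta(\beta))$.

*Proof.* By lexicographic induction on $(\delta,\beta)$, for all $\kappa$. The case $\delta=0$ is trivial. For successor $\delta$, use Lemma 13 and then the induction hypothesis.

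Let $\delta$ be a limit. The cases where $\beta$ is zero or a limit are immediate, so consider $c\in S_{\kappa+\delta}(\beta+1)$. In case (i), $c\in S_\kappa(4_\delta(\beta)+1)$, which suffices.

In case (ii), $c=e\sigma$ with $h(e)<\kappa+\mu$ for some $\mu<\delta$. By the induction hypothesis for $(\delta-\mu,\beta)$, the branches of $\sigma$ are in $S_{\kappa+\mu}(4_{\delta-\mu}(\beta))$. Clause (ii), the induction hypothesis for $\mu$, and Lemma 2 give
$$c\in S_{\kappa+\mu}\big(4_{\delta-\mu}(\beta)+1\big)\subseteq S_\kappa\big(4_\mu(4_{\delta-\mu}(\beta)+1)\big)\subseteq S_\kappa(4_\delta(\beta+1)).\qquad∎$$

**Theorem 15 (Height bound).** The relation $\prec$ is well-founded, and $\|c\|<T(h(c)+4)$ for every command $c$.

*Proof.* Let $\alpha=h(c)$. The identity substitution shows that $c\in S_{\alpha+1}(1)$. Lemmata 14 and 2 give $\|c\|<4_{\alpha+1}(1)=4_{\alpha+2}(0)\le T(\alpha+4)$. ∎

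### 3.2 Strong normalisation and confluence

**Lemma 16 (Properties of $\twoheadrightarrow$).**

1. If $c\twoheadrightarrow c'$ and $\sigma\twoheadrightarrow\sigma'$, then $c\sigma\twoheadrightarrow c'\sigma'$.
2. The relation $\twoheadrightarrow$ is reflexive and transitive, and contains $\to$.
3. If $c\twoheadrightarrow c'$, then $\|c'\|\le\|c\|$.

*Proof.* Point 1 is by induction on the derivation of $c\twoheadrightarrow c'$, since root steps are stable under substitution.

Any derivation of $c\twoheadrightarrow c'$ consists of root steps $c\mapsto^*c_0$ followed by a use of (branch) from $c_0$ to $c'$. Let $e'\prec c'$. Then there is $e\prec c_0$ with $e\twoheadrightarrow e'$. If $e'$ is a branch, take the corresponding branch of $c_0$. If $e'$ is the contractum, take the contractum of $c_0$ and use point 1. In this second case we also get $c\twoheadrightarrow e'$.

Point 3 follows by induction on $\|c\|$, since $\|e'\|\le\|e\|<\|c\|$.

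For point 2, reflexivity is by induction on terms, and the inclusion of $\to$ is by induction on positions. For transitivity, let $c\twoheadrightarrow c'\twoheadrightarrow c''$ and use induction on the second derivation. If it ends with (root), use the observation $c\twoheadrightarrow e'$ above. If it ends with (branch), apply the induction hypothesis to the corresponding branches of $c_0$, $c'$ and $c''$. ∎

**Theorem 17 (Strong normalisation).** There is no infinite sequence $c_0\to c_1\to\cdots$ whose steps all take place in a finitely branching tree of positions.

In particular, every finite command is strongly normalising. This includes every typed command when each molecule has finitely many patterns.

*Proof.* Take a counterexample with $\|c_0\|$ least. If some step $c_i\to c_{i+1}$ is at the root, then $\|c_{i+1}\|<\|c_i\|\le\|c_0\|$, and the tail is a smaller counterexample. Otherwise all steps take place in finitely many branches of $c_0$. One of them is reduced infinitely often, and gives a smaller counterexample.

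A finite command contains finitely many patterns, and reduction introduces no new ones. Its reducts therefore use only finitely many directions. The last claim follows from König's lemma. ∎

The restriction on positions cannot be dropped, even for typed terms in well-founded instances.

**Example 18 (Infinitely many independent redexes).** Let $M_0$ have one pattern $p$, and let $M$ have the patterns $0,1,2,\dots$, all with decomposition $\bullet$. In a context declaring $x:M_0$, let $g(p):=\langle x\mid p\,\bullet\rangle$, and let $f(n):=\langle g\mid p\,\bullet\rangle$ for all $n$. The command $\langle f\mid0\,\bullet\rangle$ is typed, and its branches can be contracted one after the other for ever.

**Theorem 19 (Confluence and normal forms).** For every command $c$ there is a unique normal command $\operatorname{nf}(c)$ with $c\twoheadrightarrow\operatorname{nf}(c)$. The relation $\twoheadrightarrow$ is confluent, and so is $\to$ on finite commands.

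*Proof.* Define $\operatorname{nf}$ by recursion on $\prec$. For a redex, take the normal form of its contractum. For any other command, replace each branch by its normal form. The result is normal, and $c\twoheadrightarrow\operatorname{nf}(c)$.

If $c\twoheadrightarrow c'$ with $c'$ normal, then $c'=\operatorname{nf}(c)$, by induction on the derivation. In the case (branch), note that $c$ is not a redex, because $c'$ is not.

By transitivity, every reduct of $c$ therefore reduces to $\operatorname{nf}(c)$. From a finite command, $\twoheadrightarrow$ coincides with $\to^*$, by induction on derivations. ∎

### 3.3 Cut-elimination

**Lemma 20 (Subject reduction).** If $\Gamma\vdash c$ and $c\twoheadrightarrow c'$, then $\Gamma\vdash c'$. Every typed cut is a redex.

*Proof.* Weakening holds by induction on derivations. Call $\sigma$ *typed from $\Gamma$ to $\Gamma'$* if it sends each label declared in $\Gamma$ to something that has, in $\Gamma'$, the declared sort or the declared type under $\sigma$. Atoms are compared by $\equiv$, and a function replacing a label of type $(M,\mathbf r)$ must have type $({\sim}M,\mathbf r\sigma)$.

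Such a $\sigma$ is also typed from $\Gamma;(\Delta,\mathbf r)$ to $\Gamma';(\Delta,\mathbf r\sigma)$. If $\Delta$ has no volatile leaf, this is weakening. Otherwise we also use that a function of non-volatile type remains typed when the volatile declarations are deleted, since each premiss of its $\mathsf{async}$ rule deletes them anyway. Induction on derivations now shows that $\Gamma\vdash c$ implies $\Gamma'\vdash c\sigma$.

In a typed cut $\Gamma\vdash\langle f\mid p\,d\rangle$, let $\Delta$ be the decomposition used by $\mathsf{sync}$. Rule $\mathsf{async}$ gives $p\in\operatorname{dom}f$ and $\Gamma;(\Delta,\mathbf r)\vdash f(p)$. The substitution $\{d/\vec y\}$ is typed from $\Gamma;(\Delta,\mathbf r)$ to $\Gamma$. So root steps preserve typing, and we conclude by induction on $\twoheadrightarrow$. ∎

**Theorem 21 (Cut-elimination).** In every named instance, well-founded or not, if $\Gamma\vdash c$ then $\Gamma\vdash\operatorname{nf}(c)$. The command $\operatorname{nf}(c)$ is cut-free, and
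$$h(\operatorname{nf}(c))\le\|c\|<T(h(c)+4).$$

*Proof.* Combine Theorems 15 and 19 with Lemmata 16 and 20. ∎

### 3.4 Taking the cut rank into account

We now show that a cut of small rank can be treated as a closure of small height. Call an instance *deterministic* if, for all $p$ and $M$, there is at most one $\Delta$ with $\Delta\Vdash p:M$.

**Definition 22 ($\eta$-expansion).** In a deterministic instance, let $M$ have a rank. The function $\eta_M(x)$ has the branch $\langle x\mid p\,\eta_\Delta(\vec y)\rangle$ for each $\Delta\Vdash p:M$. Here $\eta_\Delta(\vec y)$ is the decomposition term made of the bound labels $\vec y$, except that the label $y$ of a leaf ${\sim}M'$ is replaced by $\eta_{M'}(y)$.

By induction, this branch has height at most $\operatorname{rk}\Delta<\operatorname{rk}M$. Hence $h(\eta_M(x))\le\operatorname{rk}M$.

**Lemma 23 (Removing expansions).** In a deterministic instance:

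1. Let $\epsilon$ send some negative labels $x$, declared in $\Gamma$ with ranked molecules $M$, to $\eta_M(x)$. If $u$ is a command or decomposition term typed in $\Gamma$, then $u\epsilon\twoheadrightarrow u$.
2. If $\Gamma\vdash d:(\Delta,\mathbf r)$ and $\Delta$ has a rank, then $\eta_\Delta(\vec y)\{d/\vec y\}\twoheadrightarrow d$.

*Proof.* By simultaneous induction on typing derivations, using Lemma 16. Only two cases are not componentwise.

The first is point 1 for $u=\langle x\mid p\,d\rangle$ with $x$ moved by $\epsilon$. By points 1 and 2 for $d$,
$$u\epsilon\mapsto\langle x\mid p\,\eta_\Delta(\vec y)\{d\epsilon/\vec y\}\rangle\twoheadrightarrow\langle x\mid p\,\eta_\Delta(\vec y)\{d/\vec y\}\rangle\twoheadrightarrow u.$$

The second is point 2 for a function $f$ of type ${\sim}M$. The function $\eta_M(y)\{f/y\}$ has the same domain as $f$. Its branch at $p$ is $\langle f\mid p\,\eta_{\Delta'}(\vec z)\rangle$, which contracts to $f(p)\epsilon$, where $\epsilon$ expands the negative labels among $\vec z$. This reduces to $f(p)$ by point 1. ∎

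**Theorem 24 (Height and rank bound).** In a named instance, let $\Gamma\vdash c$ have cut rank at most $1+\kappa$, and let $h(c)<1+\kappa+\xi$. Then $\|c\|<4_\kappa(1+\xi)$.

*Proof.* Assume first that the instance is deterministic. By induction on $\xi$, we build $c^*\in S_{1+\kappa}(1+\xi)$, with no new free labels, such that $c^*\twoheadrightarrow c$. For $\xi=0$ take $c^*=c$. The limit case is immediate.

For the step from $\xi$ to $\xi+1$, every branch $e$ of $c$ has height below $1+\kappa+\xi$. Replace each $e$ by $e^*$, obtaining $c^\circ$. If the head of $c$ is a label, take $c^*=c^\circ$ and use (i). Otherwise $c^\circ=\langle f^\circ\mid p\,d^\circ\rangle$. Let $\Delta\Vdash p:M$ be the decomposition used in the cut, and take
$$c^*:=\langle x\mid p\,\eta_\Delta(\vec y)\rangle\{f^\circ/x,\ d^\circ/\vec y\}.$$
The command under the substitution has height below $\operatorname{rk}M\le1+\kappa$, so (ii) applies. Lemmata 16 and 23 give $c^*\twoheadrightarrow c$.

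By Lemmata 14 and 13, $c^*\in S_1(4_\kappa(1+\xi))=S_0(4_\kappa(1+\xi))$. We conclude with $\|c\|\le\|c^*\|$.

A general instance becomes deterministic, with the same ranks, if we take the pairs $(p,\Delta)$ as patterns. Recording the decompositions used in the derivation of $c$ gives a typed command $\hat c$ of the new instance, which *covers* $c$. This means that the two agree at top level after erasing the $\Delta$'s and that, for corresponding functions, $\operatorname{dom}\hat f$ projects onto $\operatorname{dom}f$ and each $\hat f(p,\Delta)$ covers $f(p)$.

Covering preserves height and is compatible with substitution. By Lemma 20, each predecessor of $c$ is therefore covered by a typed predecessor of $\hat c$. Induction gives $\|c\|\le\|\hat c\|$, and the deterministic case applies to $\hat c$. ∎

## 4 The bounds are optimal

In this section we build sequents that have short proofs but only tall cut-free proofs. The method is Gentzen's jump [Gen43], iterated transfinitely as in [Sch77]. What needs care is to keep the height of the proofs within a finite distance of the rank.

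### 4.1 An instance for transfinite induction

Fix an ordinal $\Omega=\varphi_\Omega(0)$ above the heights under consideration. It is closed under addition and under $(\delta,\xi)\mapsto2_\delta(\xi)$. All indices below are less than $\Omega$. For countable heights $\Omega$ can be countable, so countable branching suffices.

**Definition 25 (The instance).** The atoms are the $a_\xi$, and the molecules are the formulae
$$N::=o_\xi\mid N\Rightarrow N\mid\textstyle\bigwedge_{i\in I}N_i\qquad(I\subseteq\Omega).$$
A pattern of $N$ is a path from its root to a leaf $o_\xi$ that goes right at every implication. Its decomposition is ${\sim}N_1,\dots,{\sim}N_n,a_\xi$, where the $N_j$ are the left-hand sides passed on the way. There are no quantifiers and no volatile types.

A *proof of $N$* is a function of type ${\sim}N$, and a negative label of type $N$ is a *hypothesis* $N$. Put $A^0_\xi:=\bigwedge_{\zeta<\xi}o_\zeta$. All contexts contain the hypothesis
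$$x_0:\textstyle\bigwedge_{\xi<\Omega}(A^0_\xi\Rightarrow o_\xi),$$
whose patterns we denote by $p_\xi$. The sequent $Q_\zeta$ asks for a command in the context made of $x_0$ and $y:a_\zeta$.

This instance is named, deterministic and well-founded. A proof $f$ of $A^0_\zeta$ from $x_0$ alone gives a proof $\langle x_0\mid p_\zeta\,(f,y)\rangle$ of $Q_\zeta$, with the same height and the same cuts.

**Lemma 26 (Cut-free proofs are tall).** Every cut-free proof of $Q_\zeta$ has height at least $\zeta$.

*Proof.* We show this by induction on $\zeta$, for every context made of $x_0$ and atoms with indices at least $\zeta$. A cut-free command in such a context is $\langle x_0\mid p_\xi\,(f,y)\rangle$, where $\xi\ge\zeta$ and $f$ proves $A^0_\xi$. For each $\zeta'<\zeta$, the function $f$ has a branch typed in the context extended with $a_{\zeta'}$. That branch has height at least $\zeta'$. ∎

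**Lemma 27 (Building proofs).**

1. A hypothesis $N$ gives a cut-free proof of $N$ of height at most $\operatorname{rk}N$.
2. Discharging a hypothesis, forming a conjunction and projecting from a conjunction preserve bounds on height and cut rank.
3. Let $N'$ be reached from $N$ by projections and by going right at implications with left-hand sides $N_1,\dots,N_n$. Suppose that $N,N_1,\dots,N_n$ have proofs of height at most $\gamma$, and that $\operatorname{rk}N'\le\gamma$. Then $N'$ has a proof of height at most $\gamma+1$, whose only new cuts are on $N$.

*Proof.* For point 1 take $\eta_N(x)$. The operations in point 2 only re-index, collect or discard branches.

For point 3, let $f,f_1,\dots,f_n$ be the given proofs and $p$ the path from $N$ to $N'$. For each $\Delta\Vdash q:N'$, take the branch $\langle f\mid pq\,(f_1,\dots,f_n,\eta_\Delta(\vec y))\rangle$, where $pq$ is the concatenated path. It has height at most $\gamma$. ∎

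We call point 3 an *application*. It costs one unit of height, whatever the number of arguments.

### 4.2 Iterating the jump

**Definition 28 (Jumps).** For all $\kappa$ and all limits $\lambda$, let
$$A^{\kappa+1}_\xi:=\bigwedge_{\zeta<\Omega}\big(A^\kappa_\zeta\Rightarrow A^\kappa_{\zeta+2^\xi}\big),\qquad A^\lambda_\xi:=\bigwedge_{\mu<\lambda}A^\mu_{2_{\lambda-\mu}(\xi)}.$$
The *rules of level $\kappa$* are:

- $\mathsf{zero}_\kappa$: infer $A^\kappa_0$;
- $\mathsf{succ}_\kappa$: from $A^\kappa_\xi$ infer $A^\kappa_{\xi+1}$;
- $\mathsf{sup}_\kappa$: from $\bigwedge_{i\in I}A^\kappa_{\xi_i}$ infer $A^\kappa_\xi$, where $I\neq\emptyset$ and $\xi=\sup_i\xi_i<\Omega$;
- $\mathsf{down}_\kappa$: from $A^\kappa_\xi$ infer $A^\mu_{2_{\kappa-\mu}(\xi)}$, for $\mu\le\kappa$.

By induction, $\operatorname{rk}A^\kappa_\xi\le1+\kappa$. Put $t(\kappa):=1+3\cdot\kappa$. Then $1+\kappa\le t(\kappa)<\kappa+\omega$, and $t(\lambda)=\lambda$ for limit $\lambda$.

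**Lemma 29 (Cost of the rules).** Let $\gamma\ge t(\kappa)$. Suppose the premiss, if any, of a rule of level $\kappa$ has a proof of height at most $\gamma$ and cut rank at most $1+\kappa$. Then the conclusion has a proof, in the same context, of height at most $\gamma+3$ and cut rank at most $1+\kappa$.

*Proof.* By induction on $\kappa$.

We first describe how the induction hypothesis is used. Take a rule of level $\nu<\kappa$, assume its premiss as a hypothesis, apply the rule, and discharge the hypothesis. This proves "premiss $\Rightarrow$ conclusion" with height at most $t(\nu)+3\le\gamma$. That implication has rank at most $1+\nu+1\le1+\kappa$. So, within the allowed cut rank, *a rule of lower level costs one application*. Likewise $A^\nu_0$ has a proof of height at most $\gamma$.

The rule $\mathsf{down}_\kappa$ is trivial for $\mu=\kappa$, and we omit that case.

*Level $0$.*

- For $\mathsf{zero}$, take the empty function.
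- For $\mathsf{succ}$, keep the branches of the given proof $f$, and add $\langle x_0\mid p_\xi\,(f,y)\rangle$ as the branch for $o_\xi$. This costs 1.
- For $\mathsf{sup}$, take the branch for each $\zeta<\xi$ from some $A^0_{\xi_i}$ with $\zeta<\xi_i$. This costs nothing.

*Level $\nu+1$.*

- For $\mathsf{zero}$, form the conjunction of the implications for $\mathsf{succ}_\nu$.
- For $\mathsf{succ}$, fix $\zeta$ and assume $A^\nu_\zeta$. Two applications of the premiss give $A^\nu_{\zeta+2^\xi+2^\xi}=A^\nu_{\zeta+2^{\xi+1}}$. Discharge the hypothesis and form the conjunction over $\zeta$.
- For $\mathsf{sup}$, again assume $A^\nu_\zeta$. One application for each $i$, in parallel, gives all the $A^\nu_{\zeta+2^{\xi_i}}$. Then $\mathsf{sup}_\nu$ gives $A^\nu_{\zeta+2^\xi}$, and we finish as before.
- For $\mathsf{down}$, apply the premiss to $A^\nu_0$ to get $A^\nu_{2^\xi}$. Then use $\mathsf{down}_\nu$.

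Each of these costs at most 2.

*Limit level $\lambda$.* The rule $\mathsf{down}$ is a projection. For the other rules, we prove the component $\mu$ of the conclusion for each $\mu<\lambda$.

- For $\mathsf{sup}$, project each $A^\lambda_{\xi_i}$ on $\mu$. Then use $\mathsf{sup}_\mu$ and the continuity of $2_{\lambda-\mu}$. This costs 1.
- For $\mathsf{zero}$, use $\mathsf{zero}_\nu$ and $\mathsf{down}_\nu$ to get $A^\mu_{2_{\nu-\mu}(0)}$, for all $\nu$ with $\mu\le\nu<\lambda$. By Lemma 2, $\mathsf{sup}_\mu$ gives $A^\mu_{2_{\lambda-\mu}(0)}$. This costs 2.
- For $\mathsf{succ}$, project the premiss on each such $\nu$, and use $\mathsf{succ}_\nu$ and $\mathsf{down}_\nu$. We get $A^\mu_{\zeta_\nu}$ with $\zeta_\nu=2_{\nu-\mu}(2_{\lambda-\nu}(\xi)+1)$. By Lemma 2, $\mathsf{sup}_\mu$ gives $A^\mu_{2_{\lambda-\mu}(\xi+1)}$. This costs 3. ∎

**Theorem 30 (Lower bounds).**

1. For every $\alpha$, the sequent $Q_{T(\alpha)}$ has a proof of height at most $\alpha+4$ and cut rank at most $1+\alpha$. Its cut-free proofs have height at least $T(\alpha)$.
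2. For all $\kappa$ and $\xi$, the sequent $Q_{2_\kappa(\xi)}$ has a proof of height below $\kappa+\xi+\omega$ and cut rank at most $1+\kappa$. Its cut-free proofs have height at least $2_\kappa(\xi)$.

*Proof.* The claims about cut-free proofs are Lemma 26.

1. Write $\alpha=\lambda+k$, with $k$ finite and $\lambda$ zero or a limit. We claim that each $A^{\lambda+j}_0$ with $j\le k$ has a proof of height at most $\alpha+3$.

- For $j=0$, use $\mathsf{zero}_\lambda$. The height is $0$ if $\lambda=0$, and at most $\lambda+3$ otherwise.
- For $j=1$, use the implications for $\mathsf{succ}_\lambda$. The height is at most $t(\lambda)+3\le\lambda+4$.
- For $j\ge2$, use the implications for $\mathsf{succ}$ at the successor level $\lambda+(j-1)$. That construction uses no rule of lower level. It needs only hypotheses of rank at most $\lambda+j$ and two applications, so the height is at most $\lambda+j+2$.

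Starting from $A^{\lambda+k}_0$, project on $\zeta=0$ and go right at the implication, $k$ times in succession. We pass the left-hand sides $A^{\lambda+(k-1)}_0,\dots,A^\lambda_0$ and reach $A^\lambda_{2_k(0)}$. A single application therefore proves this formula with height at most $\alpha+4$. If $\lambda>0$, project on $\mu=0$. The result is $A^0_{T(\alpha)}$, and every cut used has rank at most $1+\alpha$.

2. By induction on $\xi$, the rules $\mathsf{zero}_\kappa$, $\mathsf{succ}_\kappa$ and $\mathsf{sup}_\kappa$ prove $A^\kappa_\xi$ with height at most $t(\kappa)+3\cdot\xi+3$. Then $\mathsf{down}_\kappa$ proves $A^0_{2_\kappa(\xi)}$ with height at most $t(\kappa)+3\cdot\xi+6<\kappa+\xi+\omega$. ∎

### 4.3 The exact cost of cut-elimination

Let $B(\lambda)$ be the least ordinal such that, in every named instance, a sequent with a proof of height below $\lambda$ has a cut-free proof of height below $B(\lambda)$. Define $B(\lambda,\kappa)$ likewise for proofs of cut rank at most $1+\kappa$.

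**Corollary 31 (Exact bounds).** For every limit $\lambda$,
$$B(\lambda)=2_\lambda(0),\qquad B(\lambda,\kappa)=\begin{cases}2_\kappa(\lambda-\kappa)&\text{if }\kappa<\lambda,\\ 2_\lambda(0)&\text{if }\kappa\ge\lambda.\end{cases}$$
In particular, $B(\lambda)=\lambda$ if and only if $\lambda=\omega$ or $\varphi_\lambda(0)=\lambda$. The first such limit after $\omega$ is the Feferman–Schütte ordinal $\Gamma_0$.

*Proof.* Theorem 21 gives $B(\lambda)\le T(\lambda)$. Since $T(\lambda)=\sup_{\alpha<\lambda}T(\alpha)$, Theorem 30(1) gives equality. It uses cuts of rank below $\lambda$, so it also settles the case $\kappa\ge\lambda$.

Let $\kappa<\lambda$, so that $\beta:=\lambda-\kappa$ is a limit. Every height below $\lambda$ is below $1+\kappa+\xi$ for some $\xi<\beta$. Theorems 21 and 24 and Lemma 2 then give $B(\lambda,\kappa)\le4_\kappa(\beta)=2_\kappa(\beta)$. Theorem 30(2), for all $\xi<\beta$, gives equality by continuity.

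Finally, $T(\lambda)$ is a value of $\psi_1$. If it equals $\lambda$, then $\lambda=\omega$ or $\lambda=\omega^\lambda$. We have $T(\omega)=\omega$, and $T(\lambda)=\varphi_\lambda(0)$ whenever $\lambda=\omega^\lambda$. ∎

## Conclusion and further work

Adequacy, normalisation and cut-elimination for LAF do not need well-founded molecules. The conjecture of strong normalisation holds as stated for finite terms, and in the form of Theorem 17 for infinite ones. Since our lower bounds use a well-founded instance, admitting ill-founded molecules does not even increase $B(\lambda)$.

Two points remain. At an individual height, Theorems 21 and 30 determine the number of exponentials only up to an additive constant. Also, Theorem 9 covers the abstract context algebras of [GL14], but Section 3 uses named labels. Transferring it to that abstract treatment of labels would be the first step towards adding these results to the existing Coq development.
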